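\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\eg}{{\underline EG}}

\title[Finite extensions of Thompson groups]{Reflections and finite extensions of generalised Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kochloukova, Mart\'inez-P\'erez and Nucinkis on finite order automorphisms and finite extensions of the generalised Thompson groups $F_{n,\infty}$. One elementary lemma on involutions of the line takes the place of $\Sigma$-theory and determines both the centralisers and the conjugacy classes.

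\noindent As a further application of the same idea we remove their hypothesis of piecewise linearity: every finite extension of $F_{n,\infty}$ is of type Bredon $\FFF_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 2$ the generalised Thompson group $F_{n,\infty}$ is a torsion-free group of PL (piecewise linear) homeomorphisms of the real line, and $F_{2,\infty}$ is R.~Thompson's group $F$. By work of Brown and Geoghegan \cite{BrownGeoghegan} and of Brown \cite{Brown} these groups are of type $\FFF_\infty$, that is, they have Eilenberg--Mac Lane spaces with finitely many cells in each dimension.

For groups with torsion there is a finer condition. A model for $\eg$ is a $G$-CW-complex with finite stabilisers in which every finite subgroup has contractible fixed point set. The group $G$ is of type Bredon $\FFF_\infty$ if some model has finitely many orbits of cells in each dimension. W.~L\"uck \cite[Thm.~4.2]{Luck} showed that this happens exactly when
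\begin{itemize}
\item[(i)] the finite subgroups of $G$ fall into finitely many conjugacy classes, and
\item[(ii)] $C_G(P)$ is of type $\FFF_\infty$ for every finite subgroup $P$.
\end{itemize}
Either condition can be lost in a finite extension \cite{LearyNucinkis}.

Finite extensions of $F_{n,\infty}$ were studied by D.~Kochloukova, C.~Mart\'inez-P\'erez and B.~Nucinkis in \cite{KMN}. The purpose of this paper is to give a simpler proof of their results, which we state under the original letters. The first two concern condition (ii).

\medskip\noindent
{\bf Theorem A.} {\it Let $\varphi\neq id$ be a finite order automorphism of $F_{n,\infty}$, and let $C$ be the subgroup fixed by $\varphi$.
\begin{itemize}
\item[(1)] $\varphi$ is conjugation by a decreasing homeomorphism $h$ of $\R$ with $h^2=id$, and $h$ has exactly one fixed point $t$.
\item[(2)] $C$ is of type $\FFF_\infty$ precisely when some element of $F_{n,\infty}$ fixes $t$ and has right-hand slope different from $1$ there.
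\item[(3)] $C$ is of type $\FFF_\infty$ whenever $h$ is PL, and hence whenever $n=2$.
\end{itemize}}

\medskip\noindent
{\bf Proposition B.} {\it If the group $C$ of Theorem A is finitely generated, then it is of type $\FFF_\infty$.}

\medskip\noindent
The main theorem of \cite{KMN} and its corollary are as follows.

\medskip\noindent
{\bf Theorem C.} {\it Let $G$ contain $F_{n,\infty}$ as a normal subgroup of finite index. Suppose that every torsion element of $G$ acts on $F_{n,\infty}$ as conjugation by a PL homeomorphism. Then $G$ is of type Bredon $\FFF_\infty$.}

\medskip\noindent
{\bf Corollary D.} {\it All finite extensions of $F$ are of type Bredon $\FFF_\infty$.}

\medskip\noindent
We know of no earlier proof besides the original one. Its central difficulty arises when $t\notin\Z[\frac1n]$. Centralising and conjugating elements are assembled from two halves that meet at $t$, and since no break is allowed there, the two slopes must be shown to agree. In \cite{KMN} this is done by computing the invariant $\Sigma^1$ of a product of two groups acting on half-lines, by means of the Bieri--Neumann--Strebel theorem on PL groups \cite{BNS} and a direct product formula, and then following the action of $\varphi$ on characters.

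We use instead the fact that \emph{an involution cannot map a set properly into itself}. This matches the slopes in a few lines, with no assumption on $h$ or $t$; see Lemma \ref{fold}. That one lemma both describes the centralisers and classifies the involutions up to conjugacy, so the $\Sigma$-theory of \cite[Sections 3 and 4]{KMN} and the twisted conjugacy calculations of \cite[Section 7]{KMN} are no longer needed. The arithmetic constructions of \cite[Section 6]{KMN} are replaced by the pigeonhole principle in Lemma \ref{affine}.

The outline of the argument remains that of \cite{KMN}. From there we take the restriction to a half-line, the ascending HNN extension in Proposition \ref{centraliser}, the statement of Lemma \ref{PL}, property $(\ast)$ and the reduction in Proposition \ref{extension}. All of these are proved here, and no result of \cite{KMN} is assumed. Similar HNN decompositions of point stabilisers appear in \cite{GolanSapir, BHM}. The gluing formula in Lemma \ref{fold} is the classical one for conjugating two involutions of the line (see \cite{GillShort} for related constructions), and the point of the lemma is that the result always lies in $F_{n,\infty}$. Slope characters of PL groups are also studied by direct arguments in \cite{GSS}.

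The proofs of the four results above are completed in Sections \ref{sectionAB} and \ref{sectionCD}. Section \ref{sectionexotic}, on which they do not depend, goes further. For $n\geq3$ there are exotic automorphisms, induced by homeomorphisms that are not PL \cite{BrinGuzman}, and some have order $2$ \cite[Section 10]{KMN}. It was left open in \cite{KMN} whether their fixed subgroups can fail to be finitely generated. The same fact about involutions, applied after rescaling, shows that they cannot.

\medskip\noindent
{\bf Theorem E.} {\it For every $n\geq2$, all finite extensions of $F_{n,\infty}$ are of type Bredon $\FFF_\infty$, and the subgroup fixed by any finite order automorphism of $F_{n,\infty}$ is of type $\FFF_\infty$.}

\section{Preliminaries on the groups $F_{n,\infty}$}

\noindent
Maps act on the left. We fix $n\geq2$ and abbreviate
$$A=\Z[\tfrac1n],\qquad \Gamma=F_{n,\infty}.$$
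A homeomorphism of $\R$ is PL if it is locally affine outside a closed discrete set of break points. The group $\Gamma$ consists of the increasing PL homeomorphisms whose break points and their images lie in $A$, whose slopes are integral powers of $n$, and which near each of $\pm\infty$ are translations by a multiple of $n-1$. Each element of $\Gamma$ thus has finitely many affine pieces, all of the form $x\mapsto n^ex+b$ with $e\in\Z$ and $b\in A$.

For $a\in A$ let $\Gamma_a$ be the subgroup of elements that are the identity on $(-\infty,a]$. It is conjugate to $\Gamma_0$ by a translation. Let $g_a\in\Gamma_a$ be the element with slope $n$ on $[a,a+1]$ and slope $1$ elsewhere. Its fixed point set is $(-\infty,a]$.

Besides L\"uck's criterion we quote three standard facts, all of which are used in \cite{KMN} as well.
\begin{itemize}
\item The groups $\Gamma$ and $\Gamma_0$, and so all the $\Gamma_a$, are of type $\FFF_\infty$. See \cite{Brown}, and \cite[Section 2.1]{BrinGuzman} for their realisation on the line.
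\item Type $\FFF_\infty$ passes to overgroups of finite index and to ascending HNN extensions \cite[Section 7.2]{Geoghegan}.
\item Every automorphism of $\Gamma$ is conjugation by a homeomorphism of $\R$. This is a case of the McCleary--Rubin theorem \cite{McClearyRubin}; see \cite{BrinGuzman}.
\end{itemize}

\medskip\noindent
{\bf Definition.} A \emph{reflection} is a decreasing homeomorphism $h$ of $\R$ which normalises $\Gamma$ and satisfies $h^2=id$. Being decreasing, it has exactly one fixed point, its \emph{centre}.

\begin{lemma}\label{normaliser}
Let $\mathcal N$ be the normaliser of $\Gamma$ in the homeomorphism group of $\R$. Then $\mathcal N$ preserves $A$, conjugation gives an isomorphism $\mathcal N\to \operatorname{Aut}(\Gamma)$, and every non-trivial finite subgroup of $\mathcal N$ is generated by a reflection.
\end{lemma}

\begin{proof}
Let $h\in\mathcal N$ and $a\in A$. The fixed point set of $hg_ah^{-1}\in\Gamma$ is a half-line with end point $h(a)$, so $h(a)$ is a break point and lies in $A$. If $h$ centralises $\Gamma$, then $h(a)=a$ for all $a\in A$, and $h=id$. Hence $\mathcal N\to\operatorname{Aut}(\Gamma)$ is injective, and it is onto by McCleary--Rubin. Finally, an increasing homeomorphism fixes every finite orbit pointwise, so the only increasing element of a finite subgroup is the identity.
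\end{proof}

\begin{lemma}\label{affine}
The action of $\Gamma$ on $\R$ has the following properties.
\begin{itemize}
\item[a)] On any bounded interval, any map $x\mapsto n^ex+b$ with $e\in\Z$ and $b\in(n-1)A$ agrees with an element of $\Gamma$.
\item[b)] All orbits are dense, and for each integer $d\geq1$ only finitely many of them meet $\frac1dA$.
\item[c)] Each $t\in\Q$ is fixed by an element whose slope at $t$ is not $1$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The affine maps that agree with some element of $\Gamma$ on each bounded interval form a group. It contains $x\mapsto x+n-1$. It also contains $x\mapsto nx$, whose restriction to $[-M,M]$, for a positive integer $M$, extends by $x\mapsto x\pm M(n-1)$. These two maps generate all those in the statement.

b) By a), the orbit of $t$ contains $t+(n-1)A$. The group $\frac1dA/(n-1)A\simeq A/d(n-1)A$ is finite.

c) By the same finiteness, $n^it\equiv n^jt$ modulo $(n-1)A$ for some $i>j$. Apply a) near $t$, with $e=i-j$ and $b=t-n^et$.
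\end{proof}

\section{Centralisers of reflections}

\noindent
The following lemma is the key to the paper.

\begin{lemma}\label{fold}
Let $h$ and $k$ be reflections with $\Gamma h=\Gamma k$, and let $s$ and $t$ be their centres. If $f\in\Gamma$ and $f(s)=t$, then there is exactly one $\hat f\in\Gamma$ which agrees with $f$ on $[s,\infty)$ and satisfies $\hat fh=k\hat f$.
\end{lemma}

\begin{proof}
The map $f^*=kfh=(kh)(hfh)$ lies in $\Gamma$ and also sends $s$ to $t$. Since $h$ exchanges the two sides of $s$, the unique map which agrees with $f$ on $[s,\infty)$ and satisfies $\hat f=k\hat fh$ is
$$\hat f(x)=\begin{cases} f(x) & \text{for } x\geq s,\\ f^*(x) & \text{for } x\leq s.\end{cases}$$
It belongs to $\Gamma$ unless $s\notin A$ and the slopes of $f$ and $f^*$ at $s$ differ. In that case choose $x>s$ so close to $s$ that both maps are affine on the $h$-invariant interval $J=[h(x),x]$. Then one of the intervals $f(J)$ and $f^*(J)=k(f(J))$ properly contains the other. This is impossible, because $k$ exchanges them.
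\end{proof}

\begin{proposition}\label{centraliser}
Let $h$ be a reflection with centre $t$. If some element of $\Gamma$ fixes $t$ with right-hand slope different from $1$, and in particular if $t\in\Q$, then $C_\Gamma(h)$ is of type $\FFF_\infty$. Otherwise $C_\Gamma(h)$ is not finitely generated.
\end{proposition}

\begin{proof}
Let $S$ be the group of restrictions to $[t,\infty)$ of the elements of $\Gamma$ that fix $t$. Elements commuting with $h$ fix its unique fixed point, so restriction is a homomorphism $C_\Gamma(h)\to S$. By Lemma \ref{fold} with $k=h$ it is an isomorphism.

Let $\chi:S\to\Z$ be $\log_n$ of the slope at $t$. Its kernel $K$ consists of the elements that are the identity near $t$. So $K$ is the union of the chain of subgroups $\Gamma_a$ with $t<a\in A$, and the elements $g_a$ show that this chain has no largest member. If $\chi=0$, then $S=K$ is therefore not finitely generated.

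Suppose that $\chi\neq0$, which holds for rational $t$ by Lemma \ref{affine}~c). Choose $\sigma\in S$ such that $\chi(\sigma)$ is the negative generator of $\chi(S)$, and $a>t$ in $A$ such that $\sigma$ is affine on $[t,a]$. The points $\sigma^i(a)$ decrease to $t$, so the groups $\sigma^i\Gamma_a\sigma^{-i}=\Gamma_{\sigma^i(a)}$ increase to $K$. Thus $S=K\rtimes\langle\sigma\rangle$ is an ascending HNN extension of $\Gamma_a$, and is of type $\FFF_\infty$.
\end{proof}

\section{Conjugacy classes of reflections}

\noindent
{\bf Definition.} As in \cite[Section 7]{KMN}, a reflection $h$ has \emph{property $(\ast)$} if there is an integer $d\geq1$ such that $\frac1dA$ contains the centres of all reflections in $\Gamma h$.

\begin{corollary}\label{classes}
If $h$ has property $(\ast)$, then $C_\Gamma(h)$ is of type $\FFF_\infty$, and the reflections in $\Gamma h$ form finitely many classes under conjugation by $\Gamma$.
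\end{corollary}

\begin{proof}
The centre of $h$ is rational, so Proposition \ref{centraliser} gives the first claim. By Lemma \ref{fold}, two reflections in $\Gamma h$ are conjugate as soon as their centres lie in the same $\Gamma$-orbit. By Lemma \ref{affine}~b) only finitely many orbits occur.
\end{proof}

\begin{lemma}\label{PL}
The centre of a PL reflection lies in $\frac12A$. Consequently every PL reflection has property $(\ast)$.
\end{lemma}

\begin{proof}
Let $h$ be a PL reflection with centre $t$. We may assume $t\notin A$. As the orbit of $t$ is dense, there is an $f\in\Gamma$ such that $h$ is affine near $f(t)$. Write $h=ghf$, where $g=hf^{-1}h\in\Gamma$. Neither $t$ nor $hf(t)$ lies in $A$, so $f$ is affine near $t$ and $g$ is affine near $hf(t)$. Hence $h$ is affine near $t$. Being a decreasing involution, it is given there by $h(x)=2t-x$. Taking $x\in A$ we find $2t=x+h(x)\in A$.

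The second claim follows because all elements of $\Gamma h$ are PL.
\end{proof}

\section{Proofs of Theorem A and Proposition B}\label{sectionAB}

\noindent
Lemma \ref{normaliser} gives part (1) of Theorem A, and then $C=C_\Gamma(h)$. Part (2) and Proposition B are contained in Proposition \ref{centraliser}. If $h$ is PL, then $t$ is rational by Lemma \ref{PL}, and part (3) follows from the same proposition. For the assertion about $n=2$ we quote, as \cite{KMN} does, Brin's theorem that every automorphism of $F_{2,\infty}$ is conjugation by a PL homeomorphism \cite[Thm.~1]{Brin}. \qed

\section{Proofs of Theorem C and Corollary D}\label{sectionCD}

\noindent
Let $G$ contain $\Gamma$ as a normal subgroup of finite index. By Lemma \ref{normaliser}, the conjugation action of $G$ on $\Gamma$ defines a homomorphism $\rho:G\to\mathcal N$. It is the identity on $\Gamma$, so its kernel is finite.

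\begin{proposition}\label{extension}
If every reflection in $\rho(G)$ has property $(\ast)$, then $G$ is of type Bredon $\FFF_\infty$.
\end{proposition}

\begin{proof}
We check L\"uck's two conditions. Let $P\leq G$ be finite. By Lemma \ref{normaliser}, $\rho(P)$ is trivial or generated by a reflection $h$.

Since $\rho(G)$ is a finite union of cosets of $\Gamma$, Corollary \ref{classes} leaves finitely many possibilities for $\rho(P)$ up to conjugation by $\Gamma$. Each of them has finite preimage in $G$, and a finite group has finitely many subgroups. This proves (i).

The group $C_G(P)\cap\Gamma$ has finite index in $C_G(P)$. It equals $\Gamma$ or $C_\Gamma(h)$, and both are of type $\FFF_\infty$, the latter by Corollary \ref{classes}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem C and Corollary D]
As $\ker\rho$ is finite, every reflection in $\rho(G)$ is the image of a torsion element. It is therefore PL, by hypothesis in Theorem C and by Brin's theorem in Corollary D. Now apply Lemma \ref{PL} and Proposition \ref{extension}.
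\end{proof}

\section{Exotic reflections}\label{sectionexotic}

\noindent
In this section we prove Theorem E by showing that every reflection has property $(\ast)$. The plan is to magnify a reflection about its centre and to see that the magnified centres keep returning to one finite set.

Put $I=[0,n-1]$. For $i\geq1$ let $W_i$ be the set of affine maps
$$x\mapsto n^{-i}\big(x+j(n-1)\big),\qquad j=0,1,\ldots,n^i-1.$$
The intervals $w(I)$ with $w\in W_i$ subdivide $I$, and $W_{i+1}=\{uv\mid u\in W_1,\ v\in W_i\}$. Once an integer $N\geq0$ is chosen, we call the components of $I\setminus n^{-N}\Z$ \emph{cells}. Each $w\in W_i$ maps every cell into a cell, because $w^{-1}$ maps $n^{-N}\Z$ into itself.

The next lemma is a real-variable counterpart of the description of automorphisms of Higman--Thompson groups by finite transducers \cite{BCMNO, Olukoya}. The idea of studying a normalising homeomorphism through its interaction with multiplication by $n$ goes back to \cite{Brin, BrinGuzman}.

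\begin{lemma}\label{selfaffine}
For each reflection $h$ there are integers $N\geq0$ and $D\geq1$ with the following property. For every $w\in\bigcup_iW_i$ and every cell $J$ there are an integral power $\lambda$ of $n$ and a number $c\in\frac1D\Z$ such that
\begin{equation}\label{functional}
h(x)=\lambda\,h(w(x))+c\qquad\text{for all }x\in J.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{affine}~a), each $u\in W_1$ agrees on $I$ with some $f\in\Gamma$. So $h=ghu$ on $I$, where $g=hf^{-1}h\in\Gamma$. The points $x\in I$ for which $hu(x)$ is a break point of $g$ form a finite subset of $A$. Choose $N$ so that $n^{-N}\Z$ contains these points for all $u\in W_1$. Then (\ref{functional}) holds for all $w\in W_1$ and all cells, with $\lambda$ a power of $n$ and $c\in A$. Let $D_1$ be a common denominator of these finitely many numbers $c$.

Now let $w=uv$ with $u\in W_1$ and $v\in W_i$. Suppose that (\ref{functional}) holds for $v$ on $J$ with constants $\lambda_v,c_v$, and let $\lambda_u,c_u$ be the constants for $u$ on the cell containing $v(J)$. Substitution gives (\ref{functional}) for $w$ on $J$, with
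\begin{equation}\label{recursion}
\lambda=\lambda_v\lambda_u,\qquad c=\lambda_vc_u+c_v.
\end{equation}
By induction, (\ref{functional}) holds for all $w$ and $J$ with $\lambda$ a power of $n$.

It remains to bound the denominator of $c$. Comparing lengths in (\ref{functional}) gives $\lambda\geq|h(J)|/|h(I)|$. As there are finitely many cells, all the powers $\lambda$ lie in $n^{-M}\Z$ for a single $M\geq0$. By (\ref{recursion}) and induction we may take $D=n^MD_1$.
\end{proof}

\begin{theorem}\label{star}
Every reflection $h$ has property $(\ast)$.
\end{theorem}

\begin{proof}
We first define a finite set $Z$ that depends only on $h$. Take $N$ and $D$ from Lemma \ref{selfaffine} and put $\epsilon=n^{-N}/(2n)$. Let $X$ be the set of points of $I$ at distance at least $\epsilon$ from $n^{-N}\Z$. By compactness of $X$ there is an $L>1$ such that, for every $z\in X$ and the cell $J$ containing it,
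\begin{equation}\label{sizes}
(-\tfrac1L,\tfrac1L)\subseteq J-z\subseteq(-L,L),\qquad
(-\tfrac1L,\tfrac1L)\subseteq h(J)-h(z)\subseteq(-L,L).
\end{equation}
Let $Z$ be the set of those $z\in I$ for which
$$h(z)-\mu z\in\mu\Z+\tfrac1D\Z$$
for some integral power $\mu$ of $n$ with $L^{-2}\leq\mu\leq L^2$. There are finitely many such $\mu$. For each of them the right-hand side is a discrete subgroup of $\R$, while $z\mapsto h(z)-\mu z$ is strictly decreasing and bounded on $I$. So $Z$ is finite. Let $d\geq 1$ be a common denominator of the elements of $Z\cap\Q$.

Let $k\in\Gamma h$ be a reflection with centre $t$. We show that $t\in\frac1dA$. We may assume that $t\notin A$ and, after conjugating $k$ by a translation in $\Gamma$, that $t\in I$. For each $i\geq1$ write $t=w_i(z_i)$ with $w_i\in W_i$ and $z_i\in I$. Then $z_i\equiv n^it$ modulo $\Z$. The distance $\delta_i$ from $z_i$ to $n^{-N}\Z$ is positive, and $\delta_{i+1}=n\delta_i$ whenever $\delta_i<\epsilon$. Hence $z_i\in X$ for infinitely many $i$.

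\medskip\noindent
{\bf Claim.} If $i$ is large and $z_i\in X$, then $z_i\in Z$.

\medskip\noindent
The element $hk\in\Gamma$ is affine near $t=k(t)$. So for $y$ near $t$ we have
$$h(y)=\alpha\,(k(y)+\beta),$$
where $\alpha$ is a power of $n$ and $\beta\in A$. Let $i$ be so large that this holds on $w_i(I)$ and that $n^i\beta\in\Z$. Write $w=w_i$ and $z=z_i$, and let $J$ be the cell containing $z$. The map $r=w^{-1}kw$ is an involution of $\R$ fixing $z$, and
$$k(w(x))+\beta=w(r(x))+\beta=n^{-i}(r(x)+m)$$
for an integer $m$ independent of $x$. Substituting the last two formulas in (\ref{functional}) gives
$$h(x)=\mu\,(r(x)+m)+c\qquad\text{for all }x\in J,$$
where $\mu=\lambda\alpha n^{-i}$ is a power of $n$ and $c\in\frac1D\Z$. It follows that
$$h(z)-\mu z=\mu m+c\qquad\text{and}\qquad r(J)-z=\mu^{-1}\big(h(J)-h(z)\big).$$
By (\ref{sizes}), $\mu>L^2$ would give $r(J)\subsetneq J$, and $\mu<L^{-2}$ would give $J\subsetneq r(J)$. Neither is possible for an involution. Thus $L^{-2}\leq\mu\leq L^2$, which proves the claim.

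\medskip
As $Z$ is finite, $z_i=z_j\in Z$ for some $i<j$. Then $(n^j-n^i)t\in\Z$, so $t$ and $z_i$ are rational. Therefore $z_i\in\frac1d\Z$ and $t=w_i(z_i)\in\frac1dA$.
\end{proof}

\begin{proof}[Proof of Theorem E]
The first assertion follows from Theorem \ref{star} and Proposition \ref{extension}. The second follows from Lemma \ref{normaliser}, Theorem \ref{star} and Corollary \ref{classes}.
\end{proof}

\noindent
This argument does not use Brin's theorem, so it also makes Corollary D and the case $n=2$ of Theorem A independent of that result.

\end{document}
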